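\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ot}{\otimes}
\newcommand{\Uqgln}{U_q(\widehat{\mathfrak{gl}}_N)}
\newcommand{\Proof}{\noindent{\it Proof.}\enspace}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A direct comparison of two constructions\\[4pt]
of off-shell Bethe vectors}
\par\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

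\begin{abstract}
We give a short proof that the trace formula of the nested Bethe ansatz and the
projection of a product of Drinfeld currents produce the same off-shell Bethe
vector from any weight singular vector of a $\Uqgln$-module. This contains the
theorem of Khoroshkin, Pakuliak and Tarasov on tensor products of vector
representations. The proof is an induction on the number of Bethe variables: we
write the trace formula twice, with $L^+$ and with $L^-$ in the first factor,
and subtract. Neither comultiplication nor composed currents are needed.
\end{abstract}

\section{Introduction}

The nested Bethe ansatz of Kulish and Reshetikhin \cite{KR} looks for
eigenvectors of a $\mathfrak{gl}_N$ transfer matrix among the values of certain
vector-valued functions. They are called off-shell Bethe vectors, or weight
functions, and each of their variables is coloured by a simple root. Tarasov and
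Varchenko \cite{TV1} wrote these functions as $\BB(t_1,\dots,t_M)\,v$, where $v$
is a weight singular vector and $\BB$ is a matrix element of a product of
$L$-operators and $R$-matrices. This expression is known as the trace formula.

A second construction \cite{KP1,EKP} starts from the current realization of
quantum affine algebras \cite{D}. One multiplies Drinfeld currents $F_a(t)$,
sends the product to the standard Borel subalgebra by a projection $P$ that goes
back to \cite{ER}, and applies the result to $v$.

Khoroshkin, Pakuliak and Tarasov conjectured that the two constructions agree,
and proved this for tensor products of vector representations
\cite[Theorem~3]{KPT}. Their proof reduces to one tensor factor by the
comultiplication theorems of \cite{TV1} and \cite{EKP}. It then matches two
recurrence relations, one of which requires screening operators and the composed
currents of \cite{DK}, defined in a completion of the algebra. Later Khoroshkin
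and Pakuliak \cite{KP2} calculated the projection in general by means of
composed currents. Comparing the answer with the combinatorial formulae of
\cite{TV2}, they established the conjecture for the $R$-matrix of \cite{TV2},
which differs from that of \cite{KPT} by a twist; see also \cite{OPS}. Composed
currents and the Drinfeld comultiplication remain basic tools in recent work on
Yangian doubles \cite{LPR}.

Here we prove the theorem of \cite{KPT}, together with the whole conjecture in
its original conventions, without calculating either side. If $t_1$ has the
smallest colour $a$, then
\begin{equation}\label{intro}
\BB(t_1,\dots,t_M)\,k^+_{a+1}(t_1)^{-1}\ \equiv\ \BB(t_2,\dots,t_M)\,F_a(t_1)
\end{equation}
modulo terms that vanish when they are projected and applied to $v$. Iterating
\eqref{intro} turns the trace formula into the product of currents. To our
knowledge this argument is new. Besides the definitions, it uses two standard
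facts: the Ding--Frenkel relations between currents, and the factorization of
$\Uqgln$ into its two Borel subalgebras. Calculating modulo one-sided ideals is
customary in the projection method, see for instance \cite{FKPR}, and the first
tensor factor is separated from the product of $R$-matrices as in the proof of
\cite[Lemma~5.3]{KPT}. What we add is the insertion of $L^-$ into that factor.

Section 2 fixes the notation and states the two standard facts. Sections 3 and 4
define the two weight functions. Section 5 contains the theorem and its proof.

\section{The algebra $\Uqgln$}

\subsection{$L$-operators and Borel subalgebras}

Let $q$ be a nonzero complex number that is not a root of unity. Denote the
matrix units of ${\rm End}(\CC^N)$ by $\e_{ij}$, and set
$g(z,w)=(qz-q^{-1}w)/(z-w)$. We use the following solution of the Yang--Baxter
equation, expanded in powers of $w/z$:
\begin{equation}\label{R}
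\begin{split}
R(z,w)={}&g(z,w)\sum_i\e_{ii}\ot\e_{ii}+\sum_{i\ne j}\e_{ii}\ot\e_{jj}\\
&+\frac{q-q^{-1}}{z-w}\sum_{i<j}\bigl(w\,\e_{ij}\ot\e_{ji}+z\,\e_{ji}\ot\e_{ij}\bigr).
\end{split}
\end{equation}
Each term of $R$ either keeps the two indices of a basis vector or swaps them.

The algebra $U=\Uqgln$ is generated by the coefficients of the matrices
$L^\pm(z)$ with entries $L^\pm_{ij}(z)=\sum_{\pm n\ge0}L^\pm_{ij}[n]z^{-n}$.
The relations are
\begin{gather}
R(z,w)\,L^\mu_{(1)}(z)\,L^\nu_{(2)}(w)=L^\nu_{(2)}(w)\,L^\mu_{(1)}(z)\,R(z,w),
\label{RLL}\\
L^+_{ij}[0]=L^-_{ji}[0]=0\quad(i<j),\qquad L^+_{ii}[0]\,L^-_{ii}[0]=1,
\label{zero}
\end{gather}
where $(\mu,\nu)=(+,+),(+,-),(-,-)$. Subscripts in parentheses label tensor
factors.

Let $U^0$ be the subalgebra generated by all $L^\pm_{ii}[0]$. The Borel
subalgebra $U^\pm=U_q(\mathfrak b_\pm)$ is generated by $U^0$ and the
coefficients of $L^\pm(z)$. The first standard fact is that $U$ is the quantum
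double of these subalgebras with the two copies of $U^0$ identified. In
particular, the multiplication map
\begin{equation}\label{double}
U^-\ot_{U^0}U^+\longrightarrow U
\end{equation}
is bijective. See \cite{FRT} and, for the $R$-matrix \eqref{R}, the purely even
case of \cite[Section~3.1.3]{Z}.

We give $L^\pm_{ij}[n]$ the \emph{weight} $\epsilon_i-\epsilon_j\in\ZZ^N$ and the
\emph{degree} $Nn+i-j$. The relations respect both gradings. By \eqref{zero},
the generators of $U^+$ outside $U^0$ have positive degree, and those of $U^-$
have negative degree.

\subsection{Gauss coordinates and currents}

Write the Gauss decomposition
\begin{equation}\label{Gauss}
L^\pm(z)=F^\pm(z)\,K^\pm(z)\,E^\pm(z).
\end{equation}
Here $F^\pm$ is upper unitriangular, $E^\pm$ is lower unitriangular,
$K^\pm={\rm diag}(k^\pm_1,\dots,k^\pm_N)$, and all coefficients belong to
$U^\pm$. The Drinfeld currents are
\begin{equation}\label{currents}
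\begin{split}
F_i(z)&=F^+_{i,i+1}(z)-F^-_{i,i+1}(z)=\sum_{n\in\ZZ}F_i[n]z^{-n},\\
E_i(z)&=E^+_{i+1,i}(z)-E^-_{i+1,i}(z)=\sum_{n\in\ZZ}E_i[n]z^{-n}.
\end{split}
\end{equation}
By \eqref{zero}, the matrices $F^+(z)$ and $E^-(z)$ have constant term $1$. Hence
\begin{equation}\label{modes}
\begin{gathered}
E^+_{i+1,i}(z)=\sum_{n\ge0}E_i[n]z^{-n},\\
L^+_{ii}[0]=k^+_i[0],\qquad L^+_{i+1,i}[0]=k^+_{i+1}[0]\,E_i[0].
\end{gathered}
\end{equation}
The mode $F_i[n]$ has weight $\epsilon_i-\epsilon_{i+1}$ and degree $Nn-1$. The
mode $k^+_i[n]$ has weight $0$ and degree $Nn$.

The second standard fact is that these series satisfy the relations of the
current realization \cite{DF}. We need only the following ones. The series
$k^+_i(z)$ commute with each other, and
\begin{gather}
k^+_{j+1}(z)\,F_i(w)\,k^+_{j+1}(z)^{-1}=g(z,w)^{\delta_{ij}}F_i(w)\qquad(j\ge i),
\label{kF}\\
k^+_i(z)\,E_j(w)\,k^+_i(z)^{-1}=c_{ij}(w/z)\,E_j(w),\label{kE}\\
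[E_j(z),F_i(w)]=0\qquad(i\ne j),\label{EF}\\
\begin{gathered}
(qw-q^{-1}z)\,F_i(z)F_{i+1}(w)=(w-z)\,F_{i+1}(w)F_i(z),\\
[F_i(z),F_j(w)]=0\qquad(|i-j|>1).
\end{gathered}\label{FF}
\end{gather}
The $c_{ij}$ are scalar power series whose form plays no role.

\subsection{Singular vectors}

A nonzero vector $v$ of a $U$-module is a \emph{weight singular vector} if
\begin{equation}\label{sing}
E_j[n]\,v=0\quad(1\le j<N,\ n\ge0),\qquad k^+_i(z)\,v=\Lambda_i(z)\,v\quad(1\le i\le N).
\end{equation}
The series $\Lambda_i(z)\in\CC[[z^{-1}]]$ are invertible, since the $k^+_i(z)$
are.

For $1\le a<N$, let $\cE_a$ be the left ideal of $U$ generated by the modes
$E_j[n]$ with $j>a$ and $n\ge0$. Thus $\cE_1\supset\dots\supset\cE_{N-1}=0$.
Inclusions and congruences involving series are always meant coefficient by
coefficient. The next lemma is a form of the familiar fact that $L^+(z)$ is
triangular on a singular vector, cf.\ \cite{KPT,FKPR}.

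\begin{lemma}\label{left}
{\rm(i)} The ideal $\cE_a$ is stable under right multiplication by the
coefficients of $F_a(z)$ and of all $k^+_i(z)^{-1}$.

\noindent{\rm(ii)} If $m>j>a$, then $L^+_{mj}(z)$ and $E^+_{mj}(z)$ belong to
$\cE_a$.
\end{lemma}

\Proof
(i) The generators of $\cE_a$ commute with $F_a(z)$ by \eqref{EF}. By
\eqref{kE}, moving $E_j[n]$ to the right through $k^+_i(z)^{-1}$ produces only
the modes $E_j[n+r]$ with $r\ge0$.

(ii) We use descending induction on $j$; for $j=N$ there is nothing to prove.
Let $m>j+1$. Take the constant term in $z$ of \eqref{RLL} with $\mu=\nu=+$, in
the row $(j+1,m)$ and the column $(j,j+1)$. It reads
$$
(q-q^{-1})\,L^+_{mj}(w)\,k^+_{j+1}[0]=\bigl[L^+_{j+1,j}[0],\,L^+_{m,j+1}(w)\bigr].
$$
Both arguments of the commutator lie in $\cE_a$, by \eqref{modes} and by
induction. So $L^+_{mj}\in\cE_a$ for all $m>j+1$, by (i). Since
$(F^+K^+)^{-1}$ is upper triangular, \eqref{Gauss} gives $E^+_{mj}\in\cE_a$ for
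the same $m$. Finally, $E^+_{j+1,j}\in\cE_a$ by \eqref{modes}, and then
$L^+_{j+1,j}\in\cE_a$ by \eqref{Gauss}.
\QED

\subsection{Multisets and formal series}

An \emph{ordered multiset} is a finite linearly ordered set $I$ in which each
element $i$ has a colour $a_i\in\{1,\dots,N-1\}$ and carries a variable $t_i$. We
number the elements $1,\dots,M$ in their order, and call $I$ \emph{sorted} if
$a_1\le\dots\le a_M$. Set
\begin{equation}\label{notation}
\beta_I=\prod_{\substack{i<j\\ a_i=a_j}}g(t_j,t_i),\qquad
k_I=\prod_{i\in I}k^+_{a_i+1}(t_i),\qquad
\Lambda_I=\prod_{i\in I}\Lambda_{a_i+1}(t_i).
\end{equation}

For a vector space $W$, let $W_I=W((t_1^{-1}))\cdots((t_M^{-1}))$ be the space of
iterated Laurent series. It is a vector space over the field $\CC_I$, which
contains the rational functions expanded in the region
$|t_1|\ll\dots\ll|t_M|$. A \emph{fraction} is a quotient $Y/D$, where
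$Y\in W[[t_1^{-1},\dots,t_M^{-1}]][t_1,\dots,t_M]$ and $D$ is a nonzero
polynomial. This notion does not depend on the order of the variables, and every
fraction has an expansion in $W_I$.

\section{Projections and the weight function $\w^{\rm P}$}

\subsection{The projection as a quotient map}

Let $U_F$ be the subalgebra generated by all $F_i[n]$ and by the $k^+_j[m]$ with
$m\ge0$. Let $U'_F$ be generated by all $F_i[n]$ and by the $k^+_j[m]$ with
$m>0$. The algebra $U_F$ is spanned by the products $f_-f_+$ with
$f_-\in U'_F\cap U^-$ and $f_+\in U_F\cap U^+$, and the projection of
\cite{EKP,KPT} is defined by
\begin{equation}\label{P}
P(f_-f_+)=\varepsilon(f_-)\,f_+ .
\end{equation}
Here $\varepsilon$ is the counit, $\varepsilon(L^\pm_{ij}(z))=\delta_{ij}$.

Let $\cJ$ be the right ideal of $U$ generated by all elements of negative degree.
In particular,
\begin{equation}\label{LJ}
L^-_{ij}(z)\in\cJ\qquad\text{for }i<j.
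\end{equation}

\begin{proposition}\label{right}
We have $U=U^+\oplus\cJ$. The projection $U\to U^+$ along $\cJ$ extends $P$ and
commutes with right multiplication by $U^+$.
\end{proposition}

\Proof
Write $U^-=U^0\oplus U^-_{<0}$ according to the degree. Then \eqref{double} gives
a graded decomposition $U=U^+\oplus U^-_{<0}U^+$. The second summand equals
$U^-_{<0}U^-U^+=U^-_{<0}U$ and contains all elements of negative degree, so it is
$\cJ$. Both summands are right $U^+$-modules.

An element $f_-\in U'_F\cap U^-$ is the sum of some $f_0\in U^0$ and terms of
negative degree. Thus $f_0$ is the component of $f_-$ of weight and degree zero.
No nonempty monomial in the generators of $U'_F$ has both weight and degree zero.
Therefore $f_0$ is a scalar, namely $\varepsilon(f_-)$, and
$f_-f_+\equiv\varepsilon(f_-)f_+$ modulo $\cJ$.
\QED

We denote the extended projection by $P$ as well. Since
$P(xE_j[n])=P(x)E_j[n]$ for $n\ge0$, every weight singular vector $v$ satisfies
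\begin{equation}\label{kill}
P(\cJ+\cE_a)\,v=0 .
\end{equation}

\subsection{The weight function}

Let $V$ be a $U$-module with a weight singular vector $v$. The first (modified)
weight function of \cite{KPT} is
\begin{equation}\label{wP}
\w^{\rm P}_{V,I}=\beta_I\,\Lambda_I\,P(\cF_I)\,v,\qquad
\cF_I=F_{a_M}(t_M)\cdots F_{a_1}(t_1).
\end{equation}
For a fixed homogeneous $x$, the product $xF_i[n]$ has negative degree when
$n\ll0$, and so belongs to the right ideal $\cJ$. It follows that
$P(\cF_I)v\in V_I$, and \eqref{wP} is a well-defined element of $V_I$.

\section{Monodromy and the weight function $\w^{\BB}$}

In $(\CC^N)^{\ot M}$ we abbreviate $R_{(ji)}=R_{(ji)}(t_j,t_i)$ for $j>i$, and set
\begin{equation}\label{T}
\begin{split}
\RR&=\bigl(R_{(M,M-1)}\cdots R_{(M1)}\bigr)\cdots\bigl(R_{(32)}R_{(31)}\bigr)R_{(21)},\\
\TT&=L^+_{(1)}(t_1)\cdots L^+_{(M)}(t_M)\,\RR .
\end{split}
\end{equation}
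For a sorted multiset $I$, the trace formula \cite{TV1}, normalized as in
\cite{KPT}, is
\begin{equation}\label{B}
\begin{split}
\BB_I&=\beta_I^{-1}\,{\rm tr}\bigl(\TT\cdot\e_{a_1+1,a_1}\ot\dots\ot\e_{a_M+1,a_M}\bigr)\\
&=\beta_I^{-1}\,\langle a_1,\dots,a_M|\,\TT\,|a_1+1,\dots,a_M+1\rangle .
\end{split}
\end{equation}
The last expression is a matrix element in the standard basis, and
$\BB_\emptyset=1$. Thus $\BB_I$ is a $U^+$-valued fraction. We use the same symbol
for its expansion.

For an arbitrary $I$, let $\tilde I$ be the sorted multiset obtained by
rearranging the elements of $I$, with their variables, while keeping the order
within each colour. The second (modified) weight function of \cite{KPT} is the
fraction
\begin{equation}\label{wB}
\w^{\BB}_{V,I}=\frac{Q_0}{Q_1}\ \BB_{\tilde I}\,v,
\end{equation}
where
$$
Q_0=\prod_{\substack{i<j\\ a_i=a_j+1}}(t_i-t_j),\qquad
Q_1=\prod_{\substack{i<j\\ a_i=a_j+1}}(qt_i-q^{-1}t_j).
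$$
The ratio $Q_0/Q_1$ is the product of the factors $\tilde\gamma$ that enters the
pullback from $\tilde I$ to $I$ in \cite{KPT}.

\section{Coincidence of the two weight functions}

\begin{theorem}\label{main}
Let $V$ be a $\Uqgln$-module with a weight singular vector $v$. For every ordered
multiset $I$,
$$
\w^{\rm P}_{V,I}=\w^{\BB}_{V,I},
$$
where the fraction on the right is expanded in $V_I$.
\end{theorem}

In a tensor product of vector representations, the product of the first
coordinate vectors is a weight singular vector, and $L^+(z)$ acts by rational
functions of $z$. So $\w^{\BB}_{V,I}$ is rational, and we recover
\cite[Theorem~3]{KPT}.

\begin{corollary}
Let $V$ be a subquotient of a tensor product of vector representations of
$\Uqgln$, generated by the product of their singular vectors. For every ordered
multiset $I$, the $V$-valued rational functions $\w^{\rm P}_{V,I}$ and
$\w^{\BB}_{V,I}$ are equal.
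\end{corollary}

We deduce the theorem from a congruence in the algebra itself.

\begin{proposition}\label{universal}
For every nonempty sorted multiset $I$,
\begin{equation}\label{cong}
\beta_I^{-1}\,\BB_I\,k_I^{-1}\equiv\cF_I\pmod{\cJ+\cE_{a_1}} .
\end{equation}
\end{proposition}

\noindent{\it Proof of Theorem~\ref{main}.}\enspace
For empty $I$ both sides equal $v$. Let $I$ be nonempty and sorted. Apply $P$ to
\eqref{cong} and act on $v$. The left hand side of \eqref{cong} has coefficients
in $U^+$, so $P$ fixes it. By \eqref{kill} we get
$\beta_I^{-1}\Lambda_I^{-1}\BB_Iv=P(\cF_I)v$, as required.

Now let $I$ be arbitrary. Sorting $I$ by adjacent transpositions exchanges each
pair $i<j$ with $a_i>a_j$ once, and exchanges no other pair. Hence \eqref{FF}
gives $Q_1\cF_I=Q_0\cF_{\tilde I}$. Also $\beta_{\tilde I}=\beta_I$ and
$\Lambda_{\tilde I}=\Lambda_I$. Write the fraction
$\beta_I^{-1}\Lambda_I^{-1}\BB_{\tilde I}v$ as $Y/D$. By the sorted case,
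$$
DQ_1\,P(\cF_I)\,v=DQ_0\,P(\cF_{\tilde I})\,v=Q_0Y .
$$
Since $P(\cF_I)v\in V_I$, we may multiply by $\beta_I\Lambda_I/(DQ_1)\in\CC_I$.
The result is the equality of \eqref{wP} and \eqref{wB}.
\QED

It remains to prove Proposition~\ref{universal}. From now on $I$ is nonempty and
sorted, $a=a_1$ is its smallest colour, and $I'=I\setminus\{1\}$. We regard all
expressions as iterated Laurent series in $t_2^{-1},\dots,t_M^{-1}$. The
coefficients of $R_{(j1)}$ and of $\beta_I^{\pm1}$ are then polynomials in $t_1$.
So these series can be multiplied by $L^+(t_1)$, by $L^-(t_1)$ or by $F_a(t_1)$,
and every coefficient in what follows is a finite sum in $U$.

\subsection{Recurrence relation for $\BB_I$}

\begin{lemma}\label{key}
We have
\begin{equation}\label{rec}
\BB_I\,k^+_{a+1}(t_1)^{-1}\equiv\BB_{I'}\,F_a(t_1)\pmod{\cJ+\cE_a}.
\end{equation}
\end{lemma}

\Proof
Let $\RR'$ and $\TT'$ be the products \eqref{T} formed from the tensor factors
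$2,\dots,M$, and let $S=R_{(21)}R_{(31)}\cdots R_{(M1)}$. Repeated use of the
Yang--Baxter equation $R_{(ji)}R_{(j1)}R_{(i1)}=R_{(i1)}R_{(j1)}R_{(ji)}$ gives
$\RR=S\,\RR'$. Move the factors of $S$ to the left one at a time by \eqref{RLL}.
For \emph{either sign} we obtain
\begin{equation}\label{train}
L^\pm_{(1)}(t_1)\,L^+_{(2)}(t_2)\cdots L^+_{(M)}(t_M)\,\RR
=S\,\TT'\,L^\pm_{(1)}(t_1).
\end{equation}
Introduce the row vector $\rho=(\rho_1,\dots,\rho_N)$,
$$
\rho_m=\beta_I^{-1}\,\langle a,a_2,\dots,a_M|\,S\,\TT'\,|m,a_2+1,\dots,a_M+1\rangle .
$$
It does not depend on the sign. The matrix element of \eqref{train} between
$\langle a,a_2,\dots,a_M|$ and $|j,a_2+1,\dots,a_M+1\rangle$ equals
$\beta_I\bigl(\rho L^\pm(t_1)\bigr)_j$.

\smallskip
\emph{The first entries of $\rho$.} Apply the factors of $S$ to
$\langle a,a_2,\dots,a_M|$ in turn. Those with $a_j=a$ come first, and they act by
the scalars $g(t_j,t_1)$, whose product is $\beta_I/\beta_{I'}$. Each later factor
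$R_{(j1)}$ meets the index $a_j>a$ in position $j$. If the first index is still
$a$, this factor either changes nothing, with coefficient $1$, or makes the first
index larger than $a$. Once the first index is larger than $a$, it stays so. Since
$\TT'$ does not act in the first tensor factor, we conclude that $\rho_m=0$ for
$m<a$ and $\rho_a=\BB_{I'}$. The matrices $F^\pm$ are upper unitriangular, so
\begin{equation}\label{both}
\bigl(\rho F^\pm(t_1)\bigr)_{a+1}=\BB_{I'}\,F^\pm_{a,a+1}(t_1)+\rho_{a+1}.
\end{equation}

\emph{The sign $+$.} By \eqref{B}, \eqref{train} and \eqref{Gauss},
$$
\BB_I=\bigl(\rho L^+(t_1)\bigr)_{a+1}
=\sum_{m\ge a+1}\bigl(\rho F^+(t_1)\bigr)_m\,k^+_m(t_1)\,E^+_{m,a+1}(t_1).
$$
By Lemma~\ref{left}, the terms with $m>a+1$ lie in $\cE_a$, and they stay there
after right multiplication by $k^+_{a+1}(t_1)^{-1}$. Therefore
\begin{equation}\label{plus}
\bigl(\rho F^+(t_1)\bigr)_{a+1}\equiv\BB_I\,k^+_{a+1}(t_1)^{-1}\pmod{\cE_a}.
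\end{equation}

\emph{The sign $-$.} Let $j>a$. All indices of $|j,a_2+1,\dots,a_M+1\rangle$
exceed $a$, and $\RR$ can only permute them. Hence every term in the matrix
element of the left hand side of \eqref{train} begins with some $L^-_{ar}(t_1)$,
$r>a$. By \eqref{LJ}, $\bigl(\rho L^-(t_1)\bigr)_j\in\cJ$ for all $j>a$. Now
$\rho F^-=\rho L^-\cdot(K^-E^-)^{-1}$, the matrix $(K^-E^-)^{-1}$ is lower
triangular, and $\cJ$ is a right ideal. Therefore
\begin{equation}\label{minus}
\bigl(\rho F^-(t_1)\bigr)_{a+1}\equiv0\pmod{\cJ}.
\end{equation}

Subtract \eqref{minus} from \eqref{plus} and use \eqref{both}. The term
$\rho_{a+1}$ cancels, the two Gauss coordinates combine into $F_a(t_1)$, and we
arrive at \eqref{rec}.
\QED

For example, let $N=3$, $M=2$ and $(a_1,a_2)=(1,2)$. Then $\rho_1=L^+_{23}(t_2)$
and $\rho_2=(q-q^{-1})\,t_2\,(t_2-t_1)^{-1}L^+_{13}(t_2)$. The trace formula reads
$\BB_I=\rho_1L^+_{12}(t_1)+\rho_2L^+_{22}(t_1)$, while \eqref{minus} says that
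$\rho_2\equiv-\rho_1F^-_{12}(t_1)$. So the second term of the Bethe vector
supplies the negative half of the current $F_1(t_1)$.

\subsection{Proof of Proposition~\ref{universal}}

Set $X_I=\beta_I^{-1}\BB_Ik_I^{-1}$ and $X_\emptyset=1$. All colours in $I'$ are at
least $a$, so \eqref{kF} gives
$$
F_a(t_1)\,k_{I'}^{-1}=\frac{\beta_I}{\beta_{I'}}\ k_{I'}^{-1}\,F_a(t_1).
$$
By Lemma~\ref{left}(i), a congruence modulo $\cJ+\cE_a$ may be multiplied on the
right by $k_{I'}^{-1}$ or by $F_a(t_1)$. Multiplying \eqref{rec} by
$\beta_I^{-1}k_{I'}^{-1}$, we find
$$
X_I\equiv X_{I'}\,F_a(t_1)\pmod{\cJ+\cE_a}.
$$
For $M=1$ this is \eqref{cong}. For $M>1$, induction on $M$ gives
$X_{I'}\equiv\cF_{I'}$ modulo $\cJ+\cE_{a_2}$, and $\cE_{a_2}\subset\cE_a$. Hence
$X_I\equiv\cF_{I'}F_a(t_1)=\cF_I$ modulo $\cJ+\cE_a$.
\QED

\end{document}
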